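\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}{Example}
\newtheorem{thm}{Theorem}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}

\begin{document}

\title{Cylindric Schur positivity by exchanging two alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
McNamara conjectured, and Lee proved, that every cylindric skew Schur function is a non-negative combination of cylindric Schur functions. Lee also identified the coefficients with Gromov-Witten invariants of the Grassmannian. We prove both statements by evaluating one cylindric Schur function on two alphabets, first in one order and then in the other. No auxiliary algebra is needed. The only result we quote is Postnikov's formula for toric Schur polynomials, and it is used only to evaluate the coefficients.
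\end{abstract}

\section{Introduction}

Cylindric skew Schur functions enumerate semistandard tableaux drawn on a cylinder. They include the ordinary skew Schur functions, and they are related to the quantum cohomology of the Grassmannian $Gr(m,n)$ much as skew Schur functions are related to its ordinary cohomology. The link is a formula of Postnikov \cite{Pos}: in $m$ variables, their Schur coefficients are the $3$-point Gromov-Witten invariants.\\

With more variables, negative Schur coefficients appear. McNamara \cite{McN} conjectured that positivity returns if one expands in the non-skew cylindric Schur functions $s_{\nu/e/\emptyset}$ instead. The terms with $e>0$ vanish in $m$ variables, so the difficulty is to show that such an expansion exists and to find the coefficients of these terms.\\

We know of three proofs. Lee \cite{Lee} settled the conjecture and showed that all the coefficients are Gromov-Witten invariants. He combined Postnikov's formula with Lam's positivity theorem for affine Stanley symmetric functions \cite{Lam} and an analysis of $321$-avoiding affine permutations. Korff and Palazzo \cite{KP} used the action of a principal Heisenberg subalgebra on alternating tensors. The shortest proof is due to Dobner \cite{Dob}. It is a computation in the fusion ring, and it rests on three theorems of Goodman and Wenzl \cite{GW}: the ring has a Schur basis, its structure constants are non-negative, and it obeys a cylindric Pieri rule. The coefficients come out as fusion coefficients, so a comparison with Gromov-Witten invariants must be added to reach Lee's full statement.\\

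In this paper we prove the full statement (Theorem \ref{thm.main}) with no such ring, basis theorem or Pieri rule. We evaluate $s_{\lambda/d/\emptyset}$ on the union of an arbitrary alphabet $\x$ and an alphabet $\y$ with exactly $m$ letters. If $\y$ comes first, its letters cannot wind around the cylinder, and we obtain the functions $s_{\lambda/d/\mu}(\x)$ that we wish to expand. If $\x$ comes first, we obtain the functions $s_{\nu/e/\emptyset}(\x)$ in which we wish to expand them. Equating the two answers gives the expansion, and shows that its coefficients depend on $d$ and $e$ only through $d-e$. Up to this point the argument is elementary and self-contained. Postnikov's formula then evaluates the coefficients. That formula is what Theorem \ref{thm.main} says in $m$ variables, so any proof of the theorem must either quote it or reprove it.\\

Exchanging two alphabets is a classical way to see the symmetry $c^\lambda_{\mu\nu}=c^\lambda_{\nu\mu}$ of Littlewood-Richardson coefficients; see \cite[I.5]{Mac}, and \cite{BSS} for a bijective form. It takes the place of the commutativity of an algebra, which is used in \cite[Corollary 1]{Lee} and in \cite{Dob}. The coproduct of cylindric Schur functions is studied in \cite{KP}, and the series $\sum q^d s_{\lambda/d/\mu}(\x)s_\mu(\y)$ occurs in Korff's work on lattice models \cite{Kor}. Our contribution is the observation that the exchange alone determines the whole expansion from the case of $m$ variables.\\

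Section 2 contains the definitions and the statement of the theorem, and Section 3 contains the proof. In Section 4 we compute an example, and Section 5 comments on what remains open.

\section{Cylindric skew Schur functions}

We follow the conventions of \cite{Pos}. Fix integers $1\leq m<n$, and write $P_{mn}$ for the set of partitions $\lambda=(\lambda_1,\ldots,\lambda_m)$ with $n-m\geq\lambda_1\geq\cdots\geq\lambda_m\geq 0$.

A \emph{loop} is a weakly decreasing integer sequence $\alpha=(\alpha_i)_{i\in\bZ}$ such that $\alpha_{i+m}=\alpha_i-(n-m)$ for all $i$. For $\lambda\in P_{mn}$ and $r\in\bZ$, let $\lambda[r]$ be the loop with
$$\lambda[r]_{i+r}=\lambda_i+r\qquad(1\leq i\leq m).$$
Each loop $\alpha$ equals $\lambda[r]$ for exactly one pair $(\lambda,r)$, in which $r$ is the largest integer with $\alpha_{m+r}\geq r$. We write $\beta\subset\alpha$ if $\beta_i\leq\alpha_i$ for all $i$. Thus the loops containing $\emptyset[0]$ are the $\nu[e]$ with $\nu\in P_{mn}$ and $e\geq0$.\\

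A \emph{box} is a point $(i,j)\in\bZ^2$, in row $i$ and column $j$, where $(i,j)$ is identified with $(i+m,\,j-(n-m))$. For loops $\beta\subset\alpha$, the \emph{cylindric shape} $\alpha/\beta$ consists of the finitely many boxes $(i,j)$ with $\beta_i<j\leq\alpha_i$. A \emph{tableau} of this shape is a filling $T$ of its boxes with positive integers such that
$$T(i,j)\leq T(i,j+1)\qquad\text{and}\qquad T(i,j)<T(i+1,j)$$
whenever both boxes belong to the shape.

\begin{definition}
The cylindric skew Schur function of shape $\alpha/\beta$ is
$$s_{\alpha/\beta}(\x)=\sum_T\ \prod_{b\in\alpha/\beta}x_{T(b)},$$
where $T$ ranges over the tableaux of shape $\alpha/\beta$. If $\beta\not\subset\alpha$, we set $s_{\alpha/\beta}=0$.
\end{definition}

We abbreviate $\lambda[d]/\mu[0]$ to $\lambda/d/\mu$. The functions $s_{\nu/e/\emptyset}$ with $e\geq0$ are the \emph{cylindric Schur functions}. Translation by $(1,1)$ takes $\lambda[r]$ to $\lambda[r+1]$, so
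\begin{equation}\label{eq.shift}
s_{\lambda[d]/\nu[e]}=s_{\lambda/d-e/\nu}.
\end{equation}

For $\lambda,\mu,\nu\in P_{mn}$ and $d\geq0$ with $|\lambda|+nd=|\mu|+|\nu|$, the \emph{Gromov-Witten invariant} $C^{\lambda,d}_{\mu,\nu}$ counts the rational curves of degree $d$ in $Gr(m,n)$ that meet general translates of the Schubert varieties $\Omega_{\lambda^\vee},\Omega_\mu,\Omega_\nu$. Here $\lambda^\vee_i=n-m-\lambda_{m+1-i}$. In all other cases, including $d<0$, we put $C^{\lambda,d}_{\mu,\nu}=0$. By definition these numbers are non-negative integers and are symmetric in $\mu$ and $\nu$.

Postnikov's formula \cite[Theorem 6.3 of the arXiv version]{Pos} states that for all $\lambda,\mu\in P_{mn}$ and $d\geq0$,
\begin{equation}\label{eq.postnikov}
s_{\lambda/d/\mu}(y_1,\ldots,y_m)=\sum_{\nu\in P_{mn}}C^{\lambda,d}_{\mu,\nu}\,s_\nu(y_1,\ldots,y_m).
\end{equation}
For $d<0$ both sides are zero. We can now state Lee's theorem \cite[Theorem 1]{Lee}.

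\begin{thm}\label{thm.main}
For $\lambda,\mu\in P_{mn}$ and $d\in\bZ$, there is a unique expansion
$$s_{\lambda/d/\mu}(\x)=\sum_{\nu\in P_{mn},\,e\geq0}c^{\lambda/d/\mu}_{\nu/e/\emptyset}\,s_{\nu/e/\emptyset}(\x),$$
and its coefficients are $c^{\lambda/d/\mu}_{\nu/e/\emptyset}=C^{\lambda,d-e}_{\mu,\nu}$. In particular,
\begin{enumerate}
\item every coefficient is a non-negative integer;
\item $c^{\lambda/d/\mu}_{\nu/e/\emptyset}=c^{\lambda/d-1/\mu}_{\nu/e-1/\emptyset}$ for $e\geq1$, and $c^{\lambda/d/\mu}_{\nu/0/\emptyset}=C^{\lambda,d}_{\mu,\nu}$.
\end{enumerate}
\end{thm}

\section{Combinatorics on cylindric tableaux}

Let $\x=(x_1,\ldots,x_N)$ be a finite alphabet and let $\y$ be a second one. In a tableau of shape $\alpha/\beta$, the entries that are at most $N$ fill $\gamma/\beta$ for a unique loop $\gamma$, and the others fill $\alpha/\gamma$. The two pieces can be chosen independently, so
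\begin{equation}\label{eq.cut}
s_{\alpha/\beta}(\x,\y)=\sum_{\gamma}s_{\gamma/\beta}(\x)\,s_{\alpha/\gamma}(\y).
\end{equation}

The next two lemmas are standard (see \cite{McN,Pos}), and we prove them for completeness. The first is the argument of Bender and Knuth \cite{BK}.

\begin{lemma}\label{lemma.sym}
The function $s_{\alpha/\beta}$ is symmetric.
\end{lemma}

\begin{proof}
By \eqref{eq.cut}, it suffices to treat two variables. A tableau with entries $1,2$ is determined by the loop $\gamma$ that separates the $1$'s from the $2$'s. The possible $\gamma$ are the integer sequences with $\gamma_{i+m}=\gamma_i-(n-m)$ and $a_i\leq\gamma_i\leq b_i$, where
$$a_i=\max(\beta_i,\alpha_{i+1}),\qquad b_i=\min(\beta_{i-1},\alpha_i).$$
Such a sequence is automatically weakly decreasing, because $b_{i+1}\leq a_i$. Hence $\gamma'_i=a_i+b_i-\gamma_i$ defines an involution on these tableaux. Since $a_i+b_{i+1}=\beta_i+\alpha_{i+1}$ and $b_i-\alpha_i$ has period $m$,
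$$\sum_{i=1}^m(\gamma'_i-\beta_i)-\sum_{i=1}^m(\alpha_i-\gamma_i)=\sum_{i=1}^m\big((b_i-\alpha_i)-(b_{i+1}-\alpha_{i+1})\big)=0.$$
So the involution exchanges the number of $1$'s with the number of $2$'s.
\end{proof}

\begin{lemma}\label{lemma.straight}
The cylindric Schur functions are linearly independent, and
$$s_{\nu/e/\emptyset}(y_1,\ldots,y_m)=\begin{cases}s_\nu(y_1,\ldots,y_m)&\text{if }e=0,\\ 0&\text{if }e>0.\end{cases}$$
\end{lemma}

\begin{proof}
Represent each box by the point $(i,j)$ with $1\leq j\leq n-m$. Then $\nu/e/\emptyset$ becomes the ordinary Young diagram $Y$ formed by those points with $i\geq1$ and $j\leq\nu[e]_i$. Its tableaux are the ordinary semistandard tableaux of shape $Y$ that also satisfy $T(i,n-m)\leq T(i+m,1)$ whenever both boxes lie in $Y$.

If $e=0$, then $Y=\nu$ and the extra condition is empty. If $e>0$, then $\nu[e]_{m+e}=\nu_m+e>0$, so the first column of $Y$ has more than $m$ boxes and cannot be filled with $m$ letters.

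Finally, every tableau has $T(i,j)\geq i$, and $T(i,j)=i$ is a tableau. So the lexicographically leading monomial of $s_{\nu/e/\emptyset}$ is $x_1^{Y_1}x_2^{Y_2}\cdots$, where $Y_i$ is the length of row $i$ of $Y$. Distinct pairs $(\nu,e)$ have distinct diagrams $Y$, which gives the independence.
\end{proof}

We come to the main step. For a symmetric polynomial $f$ in $m$ variables, let $[s_\mu]f$ be the coefficient of $s_\mu$ in its Schur expansion.

\begin{proposition}\label{prop.exchange}
Let $\y=(y_1,\ldots,y_m)$. For $\lambda,\mu\in P_{mn}$ and $d\in\bZ$,
$$s_{\lambda/d/\mu}(\x)=\sum_{\nu\in P_{mn},\,e\geq0}\Big([s_\mu]\,s_{\lambda/d-e/\nu}(\y)\Big)\,s_{\nu/e/\emptyset}(\x).$$
\end{proposition}

\begin{proof}
It suffices to prove this for every finite alphabet $\x$. By \eqref{eq.cut} and \eqref{eq.shift},
\begin{align*}
s_{\lambda/d/\emptyset}(\x,\y)&=\sum_{\nu\in P_{mn},\,e\geq0}s_{\nu/e/\emptyset}(\x)\,s_{\lambda/d-e/\nu}(\y),\\
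s_{\lambda/d/\emptyset}(\y,\x)&=\sum_{\nu\in P_{mn},\,e\geq0}s_{\nu/e/\emptyset}(\y)\,s_{\lambda/d-e/\nu}(\x)=\sum_{\nu\in P_{mn}}s_\nu(\y)\,s_{\lambda/d/\nu}(\x),
\end{align*}
where the last equality is Lemma \ref{lemma.straight}. The two lines are equal by Lemma \ref{lemma.sym}. Comparing the coefficients of $s_\mu(\y)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Proposition \ref{prop.exchange} gives an expansion, and it is unique by Lemma \ref{lemma.straight}. By \eqref{eq.postnikov}, its coefficients are
$$[s_\mu]\,s_{\lambda/d-e/\nu}(\y)=C^{\lambda,d-e}_{\nu,\mu}=C^{\lambda,d-e}_{\mu,\nu}.$$
Statements (1) and (2) follow at once.
\end{proof}

\section{Computation of the coefficients}

Proposition \ref{prop.exchange} reads each coefficient from a shape with only $|\mu|$ boxes, however large $d$ is. We illustrate this on the shape treated in \cite[Example 2]{Lee}.

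\begin{example}
Take $m=3$, $n=6$, $\lambda=\mu=(2,1)$ and $d=1$. The shape has six boxes, so only pairs with $|\nu|+6e=6$ contribute. The entries of $\lambda[1]$ in rows $1,2,3$ are $4,3,2$, and we find the following.
\begin{center}
\begin{tabular}{c|c|c|c}
$\nu/e/\emptyset$ & boxes of $\lambda/1-e/\nu$ & $s_{\lambda/1-e/\nu}$ & coefficient of $s_{(2,1)}$\\ \hline
$\emptyset/1/\emptyset$ & $(1,1),(1,2),(2,1)$ & $s_{(2,1)}$ & $1$\\
$(3,3)/0/\emptyset$ & $(3,1),(3,2),(4,1)$ & $s_{(2,1)}$ & $1$\\
$(3,2,1)/0/\emptyset$ & $(1,4),(2,3),(3,2)$ & $s_{(1)}^3$ & $2$\\
$(2,2,2)/0/\emptyset$ & $(1,3),(1,4),(2,3)$ & $s_{(2,1)}$ & $1$
\end{tabular}
\end{center}
Therefore
$$s_{(2,1)/1/(2,1)}=s_{\emptyset/1/\emptyset}+s_{(3,3)}+2s_{(3,2,1)}+s_{(2,2,2)},$$
which agrees with the output of Lee's algorithm.
\end{example}

\section{Concluding remark}

Proposition \ref{prop.exchange} and Lemma \ref{lemma.straight} show, by elementary means, that McNamara's conjecture is equivalent to the Schur positivity of cylindric skew Schur polynomials in $m$ variables. We do not give a new proof of the latter. It comes from geometry through \eqref{eq.postnikov}, which Postnikov derived from Bertram's quantum Pieri and Giambelli formulas \cite{Ber}. In particular, our argument does not supply a cylindric Littlewood-Richardson rule. It would be interesting to find a rule in terms of cylindric tableaux for $[s_\mu]\,s_{\lambda/d/\nu}(y_1,\ldots,y_m)$, since it would make the proof of positivity entirely combinatorial.

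\begin{thebibliography}{McN06}

\bibitem[Ber97]{Ber} A. Bertram, \emph{Quantum Schubert calculus}, Adv. Math. 128 (1997), 289--305.

\bibitem[BK72]{BK} E. A. Bender and D. E. Knuth, \emph{Enumeration of plane partitions}, J. Combin. Theory Ser. A 13 (1972), 40--54.

\bibitem[BSS96]{BSS} G. Benkart, F. Sottile and J. Stroomer, \emph{Tableau switching: algorithms and applications}, J. Combin. Theory Ser. A 76 (1996), 11--43.

\bibitem[Dob26]{Dob} A. Dobner, \emph{A concise proof of cylindric Schur positivity}, arXiv:2605.20540, 2026.

\bibitem[GW90]{GW} F. M. Goodman and H. Wenzl, \emph{Littlewood-Richardson coefficients for Hecke algebras at roots of unity}, Adv. Math. 82 (1990), 244--265.

\bibitem[Kor14]{Kor} C. Korff, \emph{Quantum cohomology via vicious and osculating walkers}, Lett. Math. Phys. 104 (2014), 771--810.

\bibitem[KP20]{KP} C. Korff and D. Palazzo, \emph{Cylindric symmetric functions and positivity}, Algebr. Comb. 3 (2020), 191--247.

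\bibitem[Lam08]{Lam} T. Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. 21 (2008), 259--281.

\bibitem[Lee19]{Lee} S. J. Lee, \emph{Positivity of cylindric skew Schur functions}, J. Combin. Theory Ser. A 168 (2019), 26--49. Numbering as in arXiv:1706.04460.

\bibitem[Mac95]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[McN06]{McN} P. McNamara, \emph{Cylindric skew Schur functions}, Adv. Math. 205 (2006), 275--312.

\bibitem[Pos05]{Pos} A. Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. 128 (2005), 473--509; arXiv:math/0205165.

\end{thebibliography}

\end{document}
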